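\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\Mb{\overline{\mathcal M}}
\def\M{\mathcal M}
\def\E{\mathfrak E}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\PP{\mathbb P}
\def\Q{\mathbb Q}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\cl{\mathrm{cl}}
\def\vir{\mathrm{vir}}
\def\ev{\mathrm{ev}}
\def\Hom{\mathrm{Hom}}
\def\gw#1{\langle\!\langle#1\rangle\!\rangle}
\def\pf{\noindent{\it Proof:} }

\begin{document}

\title{Enumeration of Curves of Any Genus\\ in Grassmannians and Other Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that, in every genus, the large-degree enumerative invariants of $X$ are given by one finite formula in its Gromov--Witten invariants. Here $X$ is any rational homogeneous manifold with $b_2=1$ or a general complete intersection of low degree. The complex structure of the curves may be fixed or allowed to vary, and singularities may be prescribed. For nonsingular curves with a fixed complex structure, only genus-zero invariants are needed. The main step is to show that the singularities of the space of stable maps depend on a sufficiently free component only through finitely many jets at its special points.
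\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $X$ be a complex Fano manifold of dimension $N\ge2$. The degree of a curve in $X$ will mean its anticanonical degree. Let $g\ge2$, and let $Z$ be an integral locally closed substack of $\M_g$. The main examples are a point and all of $\M_g$. Suppose $\mu=(\mu_1,\ldots,\mu_l)$ is a tuple of subvarieties of $X$ in general position such that
\begin{equation}\label{codim}
\sum_i(\mathrm{codim}\,\mu_i-1)=d+N(1-g)+\dim Z.
\end{equation}
Denote by $n_{Z,d}(\mu)$ the number of isomorphism classes of tuples $(\Si,f,z_1,\ldots,z_l)$, where $[\Si]\in Z$, the map $f\colon\Si\to X$ has degree $d$, and $f(z_i)\in\mu_i$. Each tuple is weighted by $1/|\mathrm{Aut}|$.

The corresponding symplectic invariant also receives contributions from maps with singular domains. Ruan and Tian \cite[Remark 2.19]{RT} pose the problem of recovering the enumerative invariants from the symplectic ones. For a fixed complex structure, it is solved in genus one for projective spaces in \cite{I}; see also \cite{P}. Genus two in $\PP^2$ and $\PP^3$ is treated in \cite{Z1}, and genus three in $\PP^2$ in \cite{Z2}. In \cite{Z1}, Zinger asks for a method that applies to homogeneous manifolds, both for positive-genus curves and for rational curves with singularities. The second question is taken up for projective spaces in \cite{Z3}. With varying complex structure, plane curves of any genus are counted in \cite{CH}, and elliptic curves in projective spaces in \cite{V}. The main component of the space of stable maps to projective space is described in genus one and two in \cite{VZ,HLN}. Reduced invariants in all genera are constructed in \cite{CMMP,X}. The different problem in which all the points $z_i$ are fixed is studied in \cite{BDW,L}.

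We prove that a finite formula of the kind found in \cite{I,Z1} exists in every genus, for every $Z$, and for all targets in the following class. Let $\Mb_x(d)$ be the fiber of $\ev\colon\Mb_{0,1}(X,d)\to X$ over $x$.

\begin{dfn}\label{regular}
A Fano manifold $X$ is \underline{rationally regular} if there is $e\ge1$ such that for all $x\in X$:\\
(R1) $\dim\Mb_x(d)\le d-2$ for all $d>0$;\\
(R2) if $d\ge e$ and $Y\subsetneq X$ is closed, the elements of $\Mb_x(d)$ with image in $Y$ form a set of dimension less than $d-2$.
\end{dfn}

\begin{prp}\label{examples}
The following manifolds are rationally regular:\\
(1) every $G/P$ with $G$ simple and $P$ a maximal parabolic subgroup;\\
(2) a general $N$-dimensional complete intersection of multidegree $(k_1,k_2,\ldots)$ in projective space, provided $\sum(k_i-1)\le N/2-\sqrt{N+1}$.
\end{prp}

By a {\it family of constraints} we mean a closed subscheme of $T\times X$, with $T$ a variety, which is flat over $X$ with reduced fibers and whose general fiber over $T$ has pure codimension at least two. Points and linear sections form such families. So do the translates of any subvariety of codimension at least two in $G/P$. Fix finitely many families, with cohomology classes $\gamma_i$, and put $t=\sum t_i\gamma_i$. If $\mu$ consists of $a_i$ general members of the $i$th family, let $t^\mu=\prod t_i^{a_i}/a_i!$.

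On any space of stable maps, put $\kappa(\gamma)=\pi_*f^*\gamma$, where $\pi$ is the universal curve and $f$ the universal map. For $\alpha_i\in H^*(X;\Q)$ and $\eta\in H^*(\Mb_{h,m};\Q)$, let
$$\gw{\psi^{a_1}\alpha_1,\ldots,\psi^{a_m}\alpha_m;\eta}_h
=\sum_{d>0}q^d\int_{[\Mb_{h,m}(X,d)]^{\vir}}\eta\cdot e^{\kappa(t)}\prod_{i=1}^m\psi_i^{a_i}\ev_i^*\alpha_i .$$
Here $m\ge1$ or $h\ge2$, and $\Mb_{0,1}$ and $\Mb_{0,2}$ are taken to be points. Denote by $\cR_h$ the $\Q$-algebra generated by $q$, the variables $t_i$, and these series in genus at most $h$. Its elements are {\it finite} polynomial expressions in the generators.

\begin{thm}\label{main1}
Let $X$ be rationally regular and $g\ge2$. There is $B$, depending only on $X$ and $g$, such that the numbers $n_{Z,d}(\mu)$ are finite for all $Z$ and all $d\ge B$. The series
$$F_Z=\sum_{d\ge B}\sum_\mu n_{Z,d}(\mu)\,q^dt^\mu
\qquad\hbox{satisfies}\qquad
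\gw{\,;[\overline Z]}_g-F_Z\in\cR_{g-1}.$$
If $Z$ is a point, both this difference and $F_Z$ belong to $\cR_0$. If $N\ge3$, all the maps counted are embeddings.
\end{thm}

For example, let $X=\PP^2$, with hyperplane class $H$ and point constraints, and let $Z$ be a general point of $\M_2$. The correction term computed in \cite{Z1} says that, up to a polynomial,
$$2\big(\gw{\,;[Z]}_2-F_Z\big)=78\gw{H^2}_0+72\gw{\psi H}_0+22\gw{\psi^2}_0-9\gw{H}_0^2 .$$

Conditions on the jets of the map can be imposed as well. For $g\ge0$, $n\ge1$, and $K\ge0$, let $J^K_{g,n}$ be the stack of nonsingular $n$-marked genus-$g$ curves $(\Si,y_1,\ldots,y_n)$ with a map from the divisor $(K+1)\sum y_i$ to $X$. For an integral locally closed substack $Z\subset J^K_{g,n}$, define $n_{Z,d}(\mu)$ by counting the marked maps whose jets lie in $Z$. The right-hand side of (\ref{codim}) is then replaced by $d+N(1-g-(K+1)n)+\dim Z$. Such $Z$ can prescribe cusps, multiple points, tacnodes, or contact with given subvarieties, together with any condition on the marked curve.

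\begin{thm}\label{main2}
Let $X$ be rationally regular. There are $B$ and a finite-dimensional subspace of $\cR_g$, depending only on $X,g,n,K$ and the families of constraints, with the following property. For every $Z\subset J^K_{g,n}$, the numbers $n_{Z,d}(\mu)$ with $d\ge B$ are finite, and $F_Z$ belongs to this subspace.
\end{thm}

\begin{crl}\label{initial}
In the setting of either theorem, there is $B^*$ such that each $n_{Z,d}(\mu)$ with $d\ge B$ is a linear combination of the finitely many numbers $n_{Z,d'}(\mu')$ with $B\le d'\le B^*$. The coefficients do not depend on $Z$.
\end{crl}

These results have two limitations. First, the coefficients of the formulas are intersection numbers on spaces of maps of bounded degree. We do not evaluate them in closed form, and we give no numerical values for $B$ and $B^*$. Second, homogeneous manifolds with $b_2>1$ fail (R2), so the questions of \cite{Z1} are not answered here for them.

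\subsection{Summary}

We follow the plan of \cite{Z1,Z3}: compare a count with an intersection number, attribute the difference to boundary strata, and treat each boundary contribution as a new counting problem. In those papers the contributions are identified from explicit expansions of an obstruction map. No such expansions are available in our generality.

Instead, in Section \ref{local} we construct smooth correspondences between spaces of stable maps of {\it different degrees}. They replace the map on one component by any other sufficiently free map with the same jets at the special points. This is a finite determinacy statement in the spirit of Tougeron's theorem and of the theorem of Grinberg--Kazhdan and Drinfeld on formal arcs \cite{D}. For the role of jets at the nodes in smoothing ghost components, see \cite{Z1,RS}. Theorem \ref{structure} shows that a cycle preserved by the correspondences is described, in all degrees at once, by finitely many subvarieties of jet spaces.

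In Section \ref{inter}, we remove the conditions on the jets by rational equivalences and compare what remains with a virtual class. Both steps commute with smooth pullback. Their error terms are therefore again preserved by the correspondences, and they lie over curves with more nodes. The theorems are deduced in Section \ref{final}. The hypothesis on $X$ enters only through dimension counts, which are collected in the appendix.

\subsection{Notation}\label{notation}

Fix a rationally regular $X$ and integers $g\ge0$, $n\ge1$, and $c\ge0$. All cycles have rational coefficients. Components of a nodal curve are taken to be normalized. Their {\it special points} are the marked points and the preimages of the nodes.

A map $f$ from a nonsingular curve to $X$ is {\it $m$-free} if $H^1(f^*TX(-E))=0$ for every effective divisor $E$ of degree $m$. It is {\it $a$-tame} if $H^1(f^*TX\otimes\cL)=0$ for every line bundle $\cL$ of degree at least $a$. Both conditions are open.

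A {\it graph} $\Ga$ is the dual graph of a connected nodal $n$-marked curve of genus $g$. Let $M_\Ga$ be the stack of tuples of stable maps $f_v\colon C_v\to X$, of arbitrary degrees, whose values agree along the edges of $\Ga$. Here $C_v$ has genus $g_v$ and is marked by the $n_v\ge1$ half-edges at $v$. We write $y_v$ for the divisor of its marked points, and $\psi^a$ for a monomial in the cotangent classes at all the half-edges. The {\it boundary} of $M_\Ga$ is the locus where some $C_v$ is singular. If $\Ga'$ refines $\Ga$, there is a finite gluing map $\iota\colon M_{\Ga'}\to M_\Ga$. Nodes are always counted on the fully glued curve.

A subset of $M_\Ga$ is {\it negligible} if its part of total degree $d$ has dimension less than $d-c$ for every $d$. By Proposition \ref{dimension}:

\smallskip\noindent
(N1) there is $\delta\ge1$ such that the maps with more than $\delta$ nodes form a negligible set;\\
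(N2) for every $m$ there is $B$ such that the maps with a component of degree at least $B$ which is not $m$-free form a negligible set.

\smallskip\noindent
We fix $\delta$. A {\it level} is a pair $(K,B)$ with $K\ge0$ and $B\ge1$. It is {\it admissible} if $B$ satisfies (N2) for $m=(K+1)(2\delta+n)$.

A {\it type} $\De$ of level $(K,B)$ is a graph $\Ga$ in which each vertex is either declared {\it large}, or declared {\it small} and assigned a degree less than $B$. Let $M_\De\subset M_\Ga$ be the open and closed substack where the small vertices have their assigned degrees and the large ones have degree at least $B$. Let $M^\circ_\De\subset M_\De$ be the open substack where all $C_v$ are nonsingular and
$$H^1\big(f_v^*TX(-(K+1)y_v)\big)=0\qquad\hbox{for all large }v.$$
If the level is admissible, $M_\De-M_\De^\circ$ is the union of the boundary and a negligible set.

Let $J_\De$ be the stack parametrizing nonsingular marked curves $C_v$, stable maps $C_v\to X$ of the assigned degree for small $v$, and maps $(K+1)y_v\to X$ for large $v$, with values agreeing along the edges. Define $J^0_\De$ in the same way with $K=0$. Both stacks are of finite type. The restriction map $M^\circ_\De\to J_\De$ is smooth, and its relative dimension is $d$ plus a constant.

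\section{Local Structure}\label{local}

\subsection{Obstruction Stacks}

Let $A$ be a subgraph of $\Ga$, that is, a set of vertices and a set of edges between them. Gluing the curves $C_v$ with $v\in A$ along the edges of $A$ gives a curve $C_A$. Let $y_A$ be the divisor of the marked points not used in the gluing. Put
$$\E_A=h^1/h^0\big(R\pi_*(f^*TX|_{C_A}(-y_A))\big)\longrightarrow M_\Ga .$$
This is a vector bundle stack in the sense of \cite{BF}. Its points are pairs $(f,o)$ with $o\in H^1(C_A;f^*TX(-y_A))$. If $A$ is empty, $\E_A=M_\Ga$. The pullback of $\E_A$ to a refinement of $\Ga$ is of the same form, and we denote it by the same symbol.

A {\it cycle of index $i$} on $\E_A$ is a collection of cycles, one in each total degree $d$, of pure dimension $d+i+\mathrm{rk}\,\E_A$. The fibers of $\E_A$ have dimension $\mathrm{rk}\,\E_A$. Thus the image in $M_\Ga$ of each component of such a cycle has dimension at least $d+i$. {\it All cycles below have index at least $-c$, so none of their components lies over a negligible set.}

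Let $\langle Z\rangle$ be the intersection of $Z$ with the zero section. It is a Chow class on $M_\Ga$, of dimension $d+i$ in degree $d$. To compute it, write $\E_A=[E_1/E_0]$ and intersect the preimage of $Z$ in $E_1$ with the zero section. This operation commutes with proper pushforward in the base and with Chern classes, and it inverts pullback from $M_\Ga$.

Let $\De$ be a type on $\Ga$. The restriction of $f^*TX(-y_A)$ to the union of the small components of $C_A$ is defined over $J_\De$. It determines a vector bundle stack $J_{\De,A}\to J_\De$ as above. The kernel of the restriction map is the sum of the sheaves $f_v^*TX(-y_v)$ over the large $v\in A$, and it has no $H^1$ over $M_\De^\circ$. We obtain a smooth morphism
$$j\colon\E_A|_{M^\circ_\De}\longrightarrow J_{\De,A},$$
which is an isomorphism on the groups $H^1$. If $Z$ is a pure-dimensional cycle on $J_{\De,A}$, let $Z^\cl$ be the closure of $j^*Z$ in $\E_A$. Its index is the same in all degrees. For a cycle $W$ on $J_\De^0$, we define the cycle $W^\cl$ on $M_\De$ in the same way.

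\subsection{Correspondences}

Let $\mathbb D\to X\times X\times\mathbb A^1$ be the deformation to the normal cone of the diagonal \cite[Chapter 5]{F}. Its fiber over $\lambda\ne0$ is $X\times X$, and its fiber over $0$ is $TX$. In local coordinates on $X$, its points near the latter fiber are triples $(x,h,\lambda)$, lying over $(x,x+\lambda h,\lambda)$.

The space $\mathbb D$ is $\mathbb C^*$-equivariant. Thus, a line bundle $\cL$ on a scheme $C$ and a homomorphism $s\colon\cL\to\cO_C$ determine a twisted form $\cD\to X\times X\times C$. It is given locally by $x'=x+s(h)$ with $h\in\cL^{\oplus N}$. The following properties are read off from these coordinates.

\smallskip\noindent
(D1) The two projections $p,p'\colon\cD\to X\times C$ are smooth. Their relative tangent bundles are $p'^*TX\otimes\cL$ and $p^*TX\otimes\cL$.\\
(D2) They have a common section, given by $h=0$, which we call the diagonal.\\
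(D3) They agree over the zero scheme of $s$. Away from it, $\cD=X\times X\times C$.

\begin{dfn}\label{corr}
Let $v$ be a vertex of $\Ga$. Let $U$ be a scheme of finite type which is smooth over the stack $\mathfrak M_{g_v,n_v}$ of prestable curves, and let $(C,y)$ be the marked curve over $U$. Let $\cL$ be a line bundle on $C$ and
$$s\colon\cL\longrightarrow\cO_C(-(K+1)y)\subset\cO_C$$
a homomorphism which is not identically zero on any fiber. The associated \underline{correspondence} of level $(K,B)$ is the stack $R$ parametrizing a point $u\in U$, a section $\tilde f$ of $\cD$ over $C_u$ which lies on the diagonal at the marked points, and stable maps $f_w$ for $w\ne v$. With $f_v=p\tilde f$ and $f'_v=p'\tilde f$, we require that\\
(C1) $f_v$ and $f_v'$ have degree at least $B$, and each defines a point of $M_\Ga$ together with the maps $f_w$;\\
(C2) $H^1(C_u;f_v^*TX\otimes\cL(-y))=H^1(C_u;f_v'^*TX\otimes\cL(-y))=0$.
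\end{dfn}

\begin{lmm}\label{smooth}
The two maps $p,p'\colon R\to M_\Ga$ are smooth. For each subgraph $A$, they lift to smooth maps $p,p'\colon\E_R\to\E_A$ from a vector bundle stack over $R$, which are isomorphisms on the groups $H^1$. If $\De$ is a type of level $(K,B)$ on $\Ga$, then $p^{-1}(M^\circ_\De)=p'^{-1}(M_\De^\circ)$, and $jp=jp'$ over this open set.
\end{lmm}

\pf (1) The lifts $\tilde f$ of a given $f_v$ are the sections of a smooth scheme over $C_u$ with prescribed values at $y$. By (D1), their obstructions lie in one of the groups in (C2). Since $U$ is smooth over $\mathfrak M_{g_v,n_v}$, the map $p$ is smooth. The same applies to $p'$.

(2) If $v\notin A$, let $\E_R$ be the common pullback of $\E_A$. If $v\in A$, consider sections of $\tilde f^*T_{\cD/C}$ on $C_v$ and of $f_w^*TX$ on the other curves of $A$. Require them to vanish on $y_A$, to be tangent to the diagonal at $y_v$, and to have equal values in $TX$ along the edges of $A$. They form a sheaf $\mathcal T$, flat over $R$. Put $\E_R=h^1/h^0(R\pi_*\mathcal T)$. The differentials of $p$ and $p'$ map $\mathcal T$ onto $f^*TX(-y_A)$ and $f'^*TX(-y_A)$. The kernels are the two bundles in (C2), so the induced maps have the stated properties.

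(3) By (C1), the preimages of $M_\De$ agree, and they are empty unless $v$ is large. If $C_u$ is nonsingular, $\cL$ is a subsheaf of $\cO(-(K+1)y)$ of finite colength. By (C2), both $f_v$ and $f_v'$ then satisfy the vanishing condition defining $M_\De^\circ$. By (D3), they agree on $(K+1)y$. The data on the small components are unchanged. This proves the last claim.

\medskip
A cycle $Z$ on $\E_A$ is {\it invariant of level $(K,B)$} if $p^*Z=p'^*Z$ for every correspondence of that level. It is then invariant of every larger level. Smooth pullback commutes with closure. Thus, by Lemma \ref{smooth}, every cycle $Z^\cl$ is invariant of the level of its type.

\subsection{Finite Determinacy}

\begin{prp}\label{determinacy}
Given $K$ and $a\ge0$, there is $m$ with the following property for every $B$. Suppose $f,f'\in M_\Ga$ have the same domain, with at most $\delta$ nodes, and agree outside one component $\Si$ of some $C_v$. Suppose that\\
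(1) on $\Si$, both maps have degree at least $B$ and are $(m+2\delta+n)$-free;\\
(2) they have the same $m$-jets at the special points of $\Si$;\\
(3) they are $a$-tame on all other components.\\
Then $(f,f')$ is the image of a point of a correspondence of level $(K,B)$. At this point, $s$ vanishes on all components of $C_v$ other than $\Si$.
\end{prp}

\pf (1) The prestable curves in question form a stack of finite type. Cover it by finitely many smooth affine charts $U$ with the following structure. The curve $C\to U$ has disjoint sections $\sigma_i$, which avoid the special points, have trivial normal bundles, and together meet every component of every fiber. For each chart and each $i$, put
$$E_i=(a+2\delta+n)\sum_{k\ne i}\sigma_k,\qquad \mathcal G_r=\cO_C\big(r\sigma_i-E_i-(K+1)y\big).$$
The maps $H^1(C;\mathcal G_{r-1})\to H^1(C;\mathcal G_r)$ are surjections of finitely generated modules over a Noetherian ring. Hence they are isomorphisms for large $r$. For such an $r$, the map $H^0(C;\mathcal G_r)\to H^0(\mathcal G_r|_{\sigma_i})$ is onto. Thus $\mathcal G_r$ has a section which vanishes nowhere on $\sigma_i$. We view it as a homomorphism
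$$s\colon\cL=\cO_C(E_i-r\sigma_i)\longrightarrow\cO_C(-(K+1)y).$$
Let $m$ be the largest of the finitely many integers $r$ chosen.

(2) Choose a chart, a point $u$ with $C_u=C_v$, and $i$ with $\sigma_i(u)\in\Si$. On any other component of $C_u$, the bundle $\cL$ has degree at least $a+2\delta+n$, and so $s=0$ there. On $\Si$, the homomorphism $s\colon\cL\to\cO$ is nonzero and has at most $m$ zeros.

We remove the zeros on $\Si$ that are not special points. Near each of them, the zero scheme of $s$ is a relative Cartier divisor. After we pass to an \'etale neighborhood of $u$, these pieces form a divisor $E$ which is finite over $U$ and disjoint from the special points. Replace $\cL$ by $\cL(E)$, through which $s$ factors. Now the zeros of $s$ on $\Si$ are special points and have total order at most $m$. Nothing has changed on the other components.

(3) Away from the special points of $\Si$, the pair $(f,f')$ is a section of $\cD$ by (D3). Near a special point it is given by $h=(f'-f)/s$. By assumption (2), $h$ is regular and vanishes at that point. Thus, this section extends over $\Si$ and glues with the diagonal lift of $f$ on the other components. We obtain a section $\tilde f$ over $C_u$ which lies on the diagonal at the marked points.

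To verify (C2), it is enough to show that $H^1$ vanishes on each component after twisting down by all of its special points. On $\Si$ this follows from assumption (1). On the other components it follows from assumption (3).

\subsection{Structure Theorem}

\begin{thm}\label{structure}
For every level $(K,B)$ there is an admissible level $(K',B')\ge(K,B)$ with the following property. Every invariant cycle $Z$ of level $(K,B)$ on a stack $\E_A\to M_\Ga$ is a finite sum
$$Z=\sum_\De\iota_*\big(Z_\De^\cl\big).$$
Here $\De$ runs over the types of level $(K',B')$, refining $\Ga$, of the generic points of $Z$, and $Z_\De$ is a cycle on $J_{\De,A}$.
\end{thm}

\pf (1) We choose the constants in the following order. Let $B_0$ be given by (N2) for $m=0$. Choose $a\ge g$ so that every map of degree less than $B_0$ from a curve of genus at most $g$ is $a$-tame. This is possible because $TX$ becomes globally generated after a twist by a multiple of $-K_X$. Every $0$-free map is $a$-tame, since line bundles of degree at least $g$ are effective. Let $m$ be given by Proposition \ref{determinacy}, and put $K'=\max(K,m)$. Choose $B'\ge B$ so that $(K',B')$ is admissible and (N2) holds for $m+2\delta+n$.

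There are finitely many types $\De$ of level $(K',B')$ with at most $\delta$ edges. Let $V_\De\subset M_\De^\circ$ be the open set where all components are $a$-tame and the large ones are $(m+2\delta+n)$-free. The sets $\iota(V_\De)$ cover $M_\Ga$ up to a negligible set. Hence every generic point of $Z$ lies over one of them.

(2) Suppose first that all coefficients of $Z$ equal one. Consider the components of $Z$ whose generic point has type $\De$. Let $S_\De$ be the preimage of their union in $\E_A|_{V_\De}$. We claim that $S_\De$ is a union of fibers of $j$ restricted to $\E_A|_{V_\De}$.

Two points of a fiber differ only in the maps on the large components. Changing these maps one at a time, we may assume that the points $z$ and $z'$ differ on one component $\Si$. Proposition \ref{determinacy} gives a point of a correspondence over the two underlying elements of $M_\Ga$. Since $s$ vanishes off $\Si$, the two maps out of $\mathcal T$ agree on the small components. The induced isomorphism of the groups $H^1$ therefore commutes with restriction to those components. Since $j(z)=j(z')$, there is a point $r\in\E_R$ with $p(r)=\iota(z)$ and $p'(r)=\iota(z')$.

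Now $z\in S_\De$ if and only if $\iota(z)$ lies on a component of $Z$ along which no node of its domain is smoothed. As $p$ is smooth, this holds if and only if $r$ lies on such a component of $p^*Z$. The maps $p$ and $p'$ give the same family of curves, and $p^*Z=p'^*Z$. The claim follows.

(3) The map $j$ is open. By (2), $S_\De$ is the preimage of a closed subset of $j(\E_A|_{V_\De})$. Let $T_\De$ be the closure of this subset in $J_{\De,A}$. It has finitely many components, since $J_{\De,A}$ is of finite type. Every component of $T_\De^\cl$ has the same index as $Z$, and so meets $\E_A|_{V_\De}$. Thus $T^\cl_\De$ is the closure of $S_\De$.

Away from the boundary of $M_\De$, the map $\iota$ is finite \'etale onto the locus of maps of type $\De$. Its degree is the order of the automorphism group of $\De$ over $\Ga$. We take $Z_\De$ to be $[T_\De]$ divided by this order.

(4) For general $Z$, the sum of its components with coefficients one is invariant. So is the sum of the components that have any given coefficient. By (3), the first sum determines finitely many components of the sets $T_\De$, and each of the other sums corresponds to a subset of these. The theorem follows.

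\section{Intersection Theory}\label{inter}

\subsection{Removing the Conditions on Jets}

\begin{lmm}\label{jets}
Let $\De$ be a type of admissible level and $Z$ a cycle on $J_{\De,A}$. Then $\langle Z^\cl\rangle$ is a finite linear combination of classes $\psi^a\cap[W^\cl]$ and $\psi^a\cap\langle\partial\rangle$. Here $W\subset J_\De^0$ is an integral substack of the closure of the image of $Z$, and $\partial$ is an invariant cycle of the same level lying over the boundary of $M_\De$. Their indices are at least that of $Z^\cl$.
\end{lmm}

\pf (1) Let $S_0$ be the product of the spaces $\Mb_{g_v,n_v}(X,d_v)$ over the small vertices. There is a finite surjective map $S\to S_0$ from a scheme \cite[Theorem 16.6]{LM}. Pull back all stacks and correspondences to $S$. Every cycle is a pushforward from this cover, and pushforward preserves invariance and commutes with $Z\mapsto Z^\cl$. Thus we may work over $S$. We may also assume that $Z$ is integral.

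Let $W$ be the closure of the image of $Z$ in $J^0_\De$. The bundles $\ev^*TX$ at the half-edges, and the complex defining $J_{\De,A}$, are pulled back from the product of $S$ with a power of $X$. Hence, on a dense open $W^\circ\subset W$, these bundles and the two cohomology sheaves of the complex are trivial vector bundles. The extensions of a $(k-1)$-jet to a $k$-jet form a torsor under $\ev^*TX\otimes L^k$, where $L$ is the cotangent line. Therefore, over $W^\circ$, the stack $J_{\De,A}$ is a gerbe over the top of a tower
$$T_r\longrightarrow\cdots\longrightarrow T_1\longrightarrow T_0=W^\circ .$$
Each $T_i\to T_{i-1}$ is a torsor under a line bundle $\ell_i$, which is a power, possibly trivial, of a cotangent line. We fix such a tower for each $W$. Let $i$ be the least index such that $Z|_{W^\circ}$ is the preimage of a substack $Z_i\subset T_i$. We argue by Noetherian induction on $W$ and then by induction on $i$. If $i=0$, then $\langle Z^\cl\rangle=[W^\cl]$.

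(2) Let $i>0$. Denote by $Z_{i-1}$ the closure of the image of $Z_i$ in $T_{i-1}$, and by $Y\subset J_{\De,A}$ the closure of its preimage. By the choice of $i$, the map $Z_i\to Z_{i-1}$ is generically finite, say of degree $k$. Over a dense open subset of $Z_{i-1}$, the substack $Z_i$ is cut out in each affine line by a unique monic polynomial. These polynomials define a rational section $\theta$ of $\ell_i^k$ on $Y$, with
$$\mathrm{div}\,\theta=Z+Z'.$$
Each component of $Z'$ either fails to dominate $W$ or comes from $T_{i-1}$. Thus the inductive assumption applies to $Z'$ and to $Y$.

(3) The pullback of $\theta$ is a rational section of $\ell_i^k$ on $Y^\cl$. Write its divisor as $Z^\cl+Z'^{\,\cl}+\partial$. By Lemma \ref{smooth}, the two pullbacks of this section to any correspondence agree. Taking divisors commutes with smooth pullback, so $\partial$ is invariant. The cycle $\partial$ vanishes over $M_\De^\circ$. Since the level is admissible, it lies over the boundary. Finally,
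$$\langle Z^\cl\rangle=k\,c_1(\ell_i)\cap\langle Y^\cl\rangle-\langle Z'^{\,\cl}\rangle-\langle\partial\rangle,$$
which completes the induction.

\begin{crl}\label{reduction}
Let $Z$ be an invariant cycle on $\E_A$ whose generic points have at least $k$ nodes. Then $\langle Z\rangle$ is a finite linear combination of classes $\iota_*(\psi^a\cap[W^\cl])$, where $W\subset J_\De^0$ and $\De$ is a type of admissible level with at least $k$ edges.
\end{crl}

\pf If $k>\delta$, then $Z=0$ by (N1). Otherwise, apply Theorem \ref{structure} and then Lemma \ref{jets}. The generic points of the resulting cycles $\partial$ have at least $k+1$ nodes. The claim follows by descending induction on $k$.

\subsection{Contributions to the Virtual Class}

Let $\De$ be a type of admissible level, and let $S_0$ be as above. Consider the map
$$\varphi\colon S_0\times\prod_{v\ \mathrm{large}}\ \bigsqcup_{d_v\ge B}\Mb_{g_v,n_v}(X,d_v)
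\longrightarrow\mathfrak B=S_0\times\prod_{v\ \mathrm{large}}\big(\mathfrak M_{g_v,n_v}\times X^{n_v}\big).$$
It has the relative perfect obstruction theory dual to $\bigoplus_{v\ \mathrm{large}} R\pi_*f_v^*TX(-y_v)$. The associated vector bundle stack restricts on $M_\De$ to $\E_A$, where $A$ consists of the large vertices and no edges.

If $W\subset J^0_\De$ is closed and integral, let $\overline W$ be its closure in $\mathfrak B$, and put $Y=\varphi^{-1}(\overline W)\subset M_\De$. The relative intrinsic normal cone $\mathfrak C$ of $Y\to\overline W$ is a closed substack of $\E_A$. The virtual pullback of $[\overline W]$ is, by definition \cite{BF,M},
$$[W]^\vir=\varphi^![\overline W]=\big\langle[\mathfrak C]\big\rangle.$$

\begin{lmm}\label{cone}
We have $[W]^\vir=[W^\cl]+\langle\partial\rangle$, where $\partial$ is an invariant cycle on $\E_A$ lying over the intersection of $Y$ with the boundary. It has the same index and level as $W^\cl$.
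\end{lmm}

\pf (1) We first show that $[\mathfrak C]$ is invariant. A correspondence $R$ preserves the curves, the values at the marked points, and the maps at the small vertices. Thus $\varphi p=\varphi p'$. Let $R_Y$ be the common preimage of $Y$, and denote base change to the chart $U$ by a subscript. Then $p,p'\colon R_Y\to Y_U$ are smooth maps over $\overline W_U$.

The stack $R_Y$ is itself a space of sections with prescribed values at the marked points. Its obstruction theory over $\overline W_U$ embeds its intrinsic normal cone $\mathfrak C_R$ into $\E_R$. The differential of $p\colon\cD\to X\times C$ makes this obstruction theory compatible with that of $Y_U$. We get a commutative square
$$\begin{array}{ccc}\mathfrak C_R&\longrightarrow&p^*\mathfrak C\\ \downarrow&&\downarrow\\ \E_R|_{R_Y}&\longrightarrow&p^*\E_A|_{R_Y}.\end{array}$$
Both horizontal maps are gerbes banded by the relative tangent bundle of $R_Y\to Y_U$, and the vertical maps respect the bands. For the top map, this holds because $R_Y$ is \'etale locally the product of $Y_U$ with an affine space. For the bottom map, it follows from (2) of the proof of Lemma \ref{smooth}. Hence the square is cartesian. The same applies to $p'$, and so $p^*[\mathfrak C]=[\mathfrak C_R]=p'^*[\mathfrak C]$.

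(2) The map $\varphi$ is smooth at the points of $M_\De^\circ$. Over this open set, $Y$ is reduced and $\mathfrak C=\E_A|_Y$. Let $\partial$ be the difference between $[\mathfrak C]$ and the pullback of $W^\cl$ to $\E_A$. It is invariant and vanishes over $M_\De^\circ$. Since the level is admissible, it lies over the boundary.

\begin{thm}\label{chow}
If $Z$ is an invariant cycle on $\E_A$, there are finitely many rational numbers $b_i$, types $\De_i$, substacks $W_i\subset J^0_{\De_i}$, and monomials $\psi^{a_i}$ such that, in all degrees,
$$\langle Z\rangle=\sum_i b_i\,\iota_*\big(\psi^{a_i}\cap[W_i]^\vir\big).$$
\end{thm}

\pf By Corollary \ref{reduction}, it is enough to treat the classes $[W^\cl]$. By Lemma \ref{cone} and Corollary \ref{reduction}, $[W^\cl]-[W]^\vir$ is a combination of classes $\iota_*(\psi^a\cap[W'^{\,\cl}])$ whose types have more edges. The process stops by (N1).

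\medskip\noindent
We will use three features of this procedure.

\smallskip\noindent
(P1) Every curve parametrized by some $W_i$ is a limit of domains of maps in the support of $Z$. Indeed, Lemmas \ref{jets} and \ref{cone} do not leave the preimage of $\overline W$.\\
(P2) Every $\De_i$ refines one of the types given by Theorem \ref{structure} for $Z$, and vertices lying over small vertices are small. Indeed, levels only increase.\\
(P3) The types $\De_i$ and monomials $\psi^{a_i}$ can be taken from a finite list that depends only on $X,g,n,c$ and the level of $Z$. Indeed, each new level depends only on the previous one, and the number of steps is bounded in terms of $\delta$. The indices are bounded above by (\ref{strata}) below, and so the degrees of the monomials are bounded.

\section{The Final Formulas}\label{final}

\subsection{Evaluation of the Terms}

\begin{lmm}\label{kunneth}
Let $W\subset J_\De^0$, and suppose all large vertices of $\De$ have genus at most $h$. Then
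$$\sum_dq^d\int_{[W]^\vir}\psi^ae^{\kappa(t)}$$
lies in a finite-dimensional subspace of $\cR_h$ that depends only on $\De$ and $\psi^a$.
\end{lmm}

\pf Let $P=\prod_{v\ \mathrm{large}}(\Mb_{g_v,n_v}\times X^{n_v})$. This is a smooth proper Deligne--Mumford stack. The stabilization map $\mathfrak B\to S_0\times P$ is flat. On the locus of nonsingular curves it is a gerbe onto an open set, and this locus is dense in each fiber that it meets. Hence $[\overline W]$ is the pullback of a cycle $W'$ on $S_0\times P$.

Virtual pullback commutes with flat and Gysin pullbacks \cite{M}. Thus $[W]^\vir$ is the Gysin pullback, by the diagonal of $P$, of the product of $W'$ with the virtual classes of the large vertices. Write $[W']=\sum_k\sigma_k\times\eta_k$ with $\sigma_k\in H_*(S_0)$ and $\eta_k\in H_*(P)\cong H^*(P)$. These classes do not depend on the degrees of the large vertices.

The class $\kappa(t)$ is the sum of the corresponding classes of the vertices. Therefore the series is a finite sum of products of two kinds of factors. The small vertices give a fixed power of $q$ times a polynomial in $t$ of bounded degree. Each large vertex $v$ gives a series $\gw{\cdots}_{g_v}$ with its terms of degree less than $B$ removed. The removed terms form a polynomial, and the claim follows.

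\subsection{Proofs of the Main Theorems}

\noindent{\it Proof of Theorem \ref{main2}:} (1) Let $\De$ have one vertex, which is large, and no edges. Then $J_\De=J^K_{g,n}$. The dimensions of its nonempty substacks are bounded below. Thus we can choose $c$ so that $\overline Z{}^\cl$ has index at least $-c$ for every $Z$. Choose $B$ so that $(K,B)$ is admissible.

(2) Let $d\ge B$. Consider the $l$-fold fiber power of the universal curve over the union of $\overline Z{}^\cl$ and the locus of all maps with nonsingular domain and jets in $Z$. Outside a subset of smaller dimension, it lies over the preimage of $Z$ in $M^\circ_\De$. The families of constraints are flat over $X$ with reduced fibers. Hence general constraints avoid any given subset of smaller dimension and cut out a finite reduced substack of the rest. This is the usual proof of Kleiman's transversality theorem. It follows that
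\begin{equation}\label{count}
n_{Z,d}(\mu)=\int_{\overline Z{}^\cl}\prod_i\kappa([\mu_i]),
\qquad F_Z=\sum_{d\ge B}q^d\int_{\overline Z{}^\cl}e^{\kappa(t)}.
\end{equation}

(3) The cycle $\overline Z{}^\cl$ is invariant. The theorem now follows from Theorem \ref{chow}, Lemma \ref{kunneth}, and (P3).

\medskip\noindent{\it Proof of Theorem \ref{main1}:} (1) Take $n=1$ and $K=0$, and choose $\De$, $c$, and $B$ as above. Let $W\subset\M_{g,1}\times X$ be the preimage of the closure of $Z$. In degree $d\ge B$, the cycle $W^\cl$ is the universal curve over a cycle $Z_d$ on $\Mb_{g,0}(X,d)$. The argument for (\ref{count}) shows that $n_{Z,d}(\mu)$ is finite and is the integral of $\prod\kappa([\mu_i])$ over $Z_d$.

The general map in each component of $Z_d$ is $2$-free, and all of its small deformations with the same domain lie in $Z_d$. If $N\ge3$, a general deformation of a $2$-free map is an embedding \cite[II.1.8]{K}. Thus, for general constraints, only embeddings are counted.

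The class $\psi_1$ has degree $2g-2$ on the fibers of the universal curve. By Lemma \ref{cone}, up to a polynomial,
\begin{equation}\label{difference}
(2g-2)\big(\gw{\,;[\overline Z]}_g-F_Z\big)=\sum_dq^d\int_{\langle\partial\rangle}\psi_1e^{\kappa(t)}.
\end{equation}

(2) Consider the maps in $\varphi^{-1}(\overline W)$ with $k\ge1$ nodes and a $0$-free component of genus $g$. All other components are rational. By (\ref{rational}) below, these maps form a set of dimension at most
$$d+N(1-g)+\dim Z+1-k.$$
This is less than the dimension of $W^\cl$, so no component of $\partial$ lies over this set. Large components at the generic points of $\partial$ are $0$-free. Hence the types given by Theorem \ref{structure} for $\partial$ have no large vertex of genus $g$. By (P2), the same holds for the types in Theorem \ref{chow}. Lemma \ref{kunneth} shows that (\ref{difference}) lies in $\cR_{g-1}$.

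(3) Suppose $Z$ is the point $[\Si]$. By (P1), every curve that occurs has $\Si$ as a component. By (2), the corresponding vertex is small. All large vertices then have genus zero, and (\ref{difference}) lies in $\cR_0$. The class $[Z]$ is a multiple of the class of a maximally degenerate stable curve. The composition laws of Gromov--Witten theory therefore express $\gw{\,;[Z]}_g$ as a polynomial in the genus-zero three-point series. Thus $F_Z\in\cR_0$.

\medskip\noindent{\it Proof of Corollary \ref{initial}:} In both settings, the series $F_Z$ span a finite-dimensional vector space; for Theorem \ref{main1}, use (\ref{difference}) and (P3). Truncation at some order $B^*$ in $q$ is injective on this space. Every coefficient is then a linear function of the truncation.

\section{Appendix}

\subsection{Dimension Counts}

Let $X$ be rationally regular. Closely related estimates for non-free curves, in terms of Fujita invariants, are proved in \cite{LRT,JLR}. We derive what we need from Definition \ref{regular}, using Mori's bend-and-break method.

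\begin{lmm}\label{sweep}
There is $C=C(X,g)$ such that $\dim\Hom_d(\Si,X)\le d+C$ for all $d$ and all nonsingular curves $\Si$ of genus at most $g$. Furthermore, given $c'\ge0$, the following holds for all large $d$, uniformly in $\Si$. If $\cF\subset\Hom_d(\Si,X)$ is irreducible and $\dim\cF\ge d-c'$, the evaluation map $\Si\times\cF\to\Si\times X$ is dominant.
\end{lmm}

\pf (1) Choose a finite map $X\to\PP^N$ given by sections of $-bK_X$. Then $\cF$ maps with finite fibers to the projective scheme of pairs $(L,[s_0:\cdots:s_N])$, where $L\in\mathrm{Pic}^{bd}(\Si)$ and $s_i\in H^0(L)$. The fibers of this scheme over $\mathrm{Pic}^{bd}(\Si)$ are projective spaces. Suppose
\begin{equation}\label{big}
\dim\cF\ge g+(N+1)be\,r
\end{equation}
for some $r\ge1$. Then the closure of the image of $\cF$ contains a pair for which all $s_i$ vanish to order at least $be$ at $r$ given points of $\Si$. Thus, the closure of $\cF$ in the space of stable maps to $\Si\times X$ contains a map with $r$ rational tails, each of degree at least $e$, attached to $\Si$ at distinct points.

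Near this map, the locus where the $r$ attaching nodes persist is given by $r$ equations. We obtain an irreducible family of dimension at least $\dim\cF-r$. Its general member consists of a map $\Si\to X$ of degree $d_0<d$ and $k\ge r$ tails, at least $r$ of which have degree at least $e$. By (R1), a tail of degree $d_i$, together with its attaching point, moves in at most $d_i-1$ dimensions. Hence
\begin{equation}\label{excess}
\dim\cF-d\le\dim\Hom_{d_0}(\Si,X)-d_0 .
\end{equation}
With $r=1$, induction on $d$ gives the first claim for $C=g+(N+1)be$.

(2) Suppose the closure $Y$ of the image of $\Si\times\cF$ is not $\Si\times X$. It is irreducible and dominates $\Si$, so each of its fibers is a proper subset of $X$. All the tails in (1) lie in such fibers. By (R2), we can subtract $r$ from the right-hand side of (\ref{excess}). Thus $\dim\cF\le d+C-r$ whenever (\ref{big}) holds. Taking $r=C+c'+1$ gives a contradiction for large $d$.

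\begin{lmm}\label{free}
Given $m$ and $c'$, for all large $d$ and all $\Si$ of genus at most $g$, the maps in $\Hom_d(\Si,X)$ that are not $m$-free form a set of dimension less than $d-c'$.
\end{lmm}

\pf Let $\cF\subset\Hom_d(\Si,X)$ be integral of dimension at least $d-c'$, and put $l=g+m+1$. Prescribing the values of a map at fewer than $l$ points lowers the dimension by at most $lN$. Applying Lemma \ref{sweep} repeatedly, with $c'+lN$ in place of $c'$, we find that $\Si^l\times\cF\to\Si^l\times X^l$ is dominant. By generic smoothness, for general $f\in\cF$ and general $z_i\in\Si$, the map
$$H^0(f^*TX)\longrightarrow\bigoplus_{i=1}^lT_{f(z_i)}X$$
is onto. If $f$ is not $m$-free, Serre duality gives a nonzero homomorphism $f^*TX\to\omega_\Si(E)$ with $E$ effective of degree $m$. It is onto at the general points $z_i$. Then $h^0(\omega_\Si(E))\ge l$, which is impossible.

\begin{prp}\label{dimension}
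Statements (N1) and (N2) of Subsection \ref{notation} hold.
\end{prp}

\pf Consider a rational component of degree $d_v$ with $n_v$ special points, one of which is sent to a given point of $X$. By (R1), or trivially if $d_v=0$, it moves in at most
\begin{equation}\label{rational}
d_v+n_v-3
\end{equation}
dimensions. By Lemma \ref{sweep}, an arbitrary component moves in at most $d_v+3g_v-3+n_v+C$ dimensions.

Given a stratum with $k$ nodes, add the components one at a time along a spanning tree of the dual graph. Use the second bound for the first component and for those of positive genus, and use (\ref{rational}) for the rest. The stratum has dimension at most
\begin{equation}\label{strata}
d+3g-3+n-k+(g+1)C .
\end{equation}
This proves (N1). Only finitely many graphs remain. For each of them, (N2) follows by applying Lemma \ref{free}, with $c'$ large, to one component and Lemma \ref{sweep} to the others.

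\subsection{Proof of Proposition \ref{examples}}

In both cases $X$ has Picard number one and is covered by lines. Hence any two of its points are joined by a chain of lines of bounded length \cite[IV.4.14]{K}. For large $d$, the elements of a nonempty $\Mb_x(d)$ therefore cover $X$. It is thus enough to show that each nonempty $\Mb_x(d)$ is irreducible of dimension $d-2$.

\medskip\noindent
(1) If $X=G/P$, each nonempty $\Mb_{0,1}(X,d)$ is smooth and irreducible of dimension $d+N-2$; see \cite{KP}. The evaluation map is $G$-equivariant and $P$ is connected. The claim follows.

\medskip\noindent
(2) Let $X$ be a complete intersection as in the proposition, with all $k_i\ge2$, and put $r=\sum(k_i-1)$. A line has degree $\epsilon=N+1-r$. We show that, for every $x\in X$, the scheme of lines through $x$ is integral of dimension $\epsilon-2$.

This scheme is cut out in $\PP(T_xX)=\PP^{N-1}$ by $r$ forms of degree at least two, namely the higher Taylor terms of the equations of $X$. For fixed $x$ and fixed linear terms, these forms are arbitrary. As $X$ is general, it suffices to show that the bad tuples of forms have codimension greater than $N$.

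Let $\Lambda$ be the set of common zeros at which the differentials of the forms are dependent. If $\dim\Lambda\le N-r-3$, the zero scheme is a connected normal complete intersection, and so the tuple is good. Otherwise, for $k=\lfloor(N-2r)/2\rfloor$, the $k$-tuples of linearly independent points of $\Lambda$ form a family of dimension at least $k(N-r-2)$.

Take $k$ such points to be coordinate points. The derivatives of the forms at these points in the other $N-k$ coordinate directions are distinct coefficients of the forms. Thus the dependence of the differentials imposes at least $k(N-k-r+1)$ conditions. The bad tuples therefore have codimension at least
$$k(N-k-r+1)-k(N-1)+k(N-r-2)=k(N-2r-k)=\big\lfloor(N-2r)^2/4\big\rfloor>N .$$
In particular, a general line through any point $x$ is free, that is, $TX$ is globally generated on it.

\medskip\noindent
(3) The rest of the argument follows Harris, Roth, and Starr \cite{HRS}. We prove (R1) by induction on $d$; the case $d=\epsilon$ is (2). Let $d\ge2\epsilon$. By induction and (\ref{rational}), a stratum of $\Mb_x(d)$ with $k\ge1$ nodes has dimension at most $d-2-k$. By deformation theory, every component of $\Mb_x(d)$ has dimension at least $d-2\ge N$.

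Such a component contains a complete one-parameter family of maps passing through a second fixed point. By Mori's lemma \cite[Section 5]{HRS}, a fiber of the evaluation map $\M_{0,2}(X,d)\to X^2$ contains no complete curve. Thus the component meets the boundary. The boundary is locally a union of Cartier divisors, so the component has dimension $d-2$.

\medskip\noindent
(4) In a given component of $\Mb_x(d)$, choose an irreducible family of maps with $k$ nodes and of dimension $d-2-k$, with $k$ maximal. The bound (\ref{rational}) is then attained on every component of the domain. If one of them had degree at least $2\epsilon$, it could be broken as in (3), contradicting the choice of $k$. Hence each nonconstant component is a general line through its attaching point. Thus every component of $\Mb_x(d)$ contains a tree of free lines.

Trees of free lines are smooth points of $\Mb_x(d)$. Those with a given weighted dual graph form an irreducible family, since the space of pointed free lines is smooth over $X$ with nonempty irreducible fibers. This family contains maps onto a fixed free line $\ell$ through $x$. The elements of $\Mb_x(d)$ with image $\ell$ form an irreducible family of smooth points. Therefore all components of $\Mb_x(d)$ coincide.

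\end{document}
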